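\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ebar}{\bar{\mathbf{e}}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
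\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PRM}{\operatorname{PRM}}
\newcommand{\pconv}{\xrightarrow{\bbp}}
\newcommand{\whp}{w.h.p.}
\newcommand{\shortpara}[1]{\smallskip\noindent\underline{\textit{#1}}.}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
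\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\angles{\langle}{\rangle}

\begin{document}

\title{A short proof of the staircase phase transitions\\ for heavy-tailed sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lin, Liu, Xie, and Zhao recently found the phase diagram for the extreme eigenvalues of sample correlation matrices with i.i.d.\ heavy-tailed data of finite variance. We give a short proof of all their limit theorems under the same hypotheses, including the critical Poisson limits, the almost sure limit in the tall regime, and the Pearson case. The proof uses neither a local law nor resampling. Its main step shows, by convex concentration and the global Mar\v{c}enko--Pastur law, that the resolvent of the truncated data is asymptotically diagonal on all sets of $o(n)$ coordinates at once. The large entries can then be restored by a deterministic inertia computation, which covers both spectral edges and both types of correlation matrix.
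\end{abstract}

\tableofcontents

% *******************************************
\section{Introduction}
\label{sec:introduction}
% *******************************************

Let $(x_{i\mu})_{i,\mu\geq1}$ be independent copies of a real random variable $\xi$, and let $\bfX$ be the upper left $p\times n$ corner of this array, where $p=p_n$. We assume throughout that
\begin{equation}
    \bbe\xi=0,\qquad \bbe\xi^2=1,\qquad p/n\to\phi\in(0,\infty).
    \label{eqn:basic}
\end{equation}
Put $\ebar=n^{-1/2}(1,\ldots,1)^\top\in\bbr^n$, and let $\bfP$ be either $\bfI$ or the centering projection $\bfI-\ebar\ebar^\top$. Let $\bfY$ be obtained by scaling every row of $\bfX\bfP$ to unit length, and set $\bfR=\bfY\bfY^\top$. (Zero rows occur with exponentially small probability and are left unchanged.) The first choice of $\bfP$ gives the \emph{uncentered sample correlation matrix} $\bfR_n$, and the second gives the \emph{Pearson sample correlation matrix} $\bfR_n^\circ$. Eigenvalues are ordered as $\lambda_1\geq\lambda_2\geq\cdots$.

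Jiang \cite{Jiang} showed that the spectrum of $\bfR$ follows the Mar\v{c}enko--Pastur (MP) law \cite{MP}, whose edges are
\begin{equation*}
    \lambda_\pm=(1\pm\sqrt\phi)^2.
\end{equation*}
When $\bbe\xi^4<\infty$, the extreme nonzero eigenvalues converge to these edges \cite{Jiang,XZ}, as they do for sample covariance matrices \cite{BY,YBK}. Heiny and Mikosch \cite{HM} obtained the same limits for symmetric entries under a condition on the mixed moments of a normalized row. For covariance matrices with heavier tails, the largest eigenvalue is governed by single large entries \cite{ABP,Han}, whereas Tikhomirov \cite{Tik} proved that the lower edge needs only \eqref{eqn:basic}.

For correlation matrices, a phase transition of the smallest eigenvalue was studied by Lin, Pan, Zhao, and Zhou \cite{LPZZ}. The picture at both edges is due to Li, Lin, Liu, Xie, and Zhao \cite{LLLXZ}. They discovered that outliers come from \emph{collisions}, that is, from several large entries in one column, and that the number of entries required is a step function of $\phi$. Their proof passes through a resampling of the data and the local law for sparse covariance matrices \cite{HLS}.

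The purpose of this paper is to give a simpler proof. Theorems \ref{thm:upper}--\ref{thm:pearson} below are the results of \cite[Section 1]{LLLXZ}, regrouped but with the same hypotheses and conclusions. No statement of \cite{LLLXZ} or \cite{LPZZ} is used in the proofs.

\subsection{Largest eigenvalue}

Write $\bar F(t)=\bbp\{\abs\xi>t\}$, and let $\alpha_k=2+2/k$ for integers $k\geq2$. The tail is \emph{subcritical}, \emph{critical}, or \emph{supercritical at order $k$} according as
\begin{equation}
    t^{\alpha_k}\bar F(t)\to\omega,\qquad t\to\infty,
    \label{eqn:tail}
\end{equation}
holds with $\omega=0$, $\omega\in(0,\infty)$, or $\omega=\infty$. Let $k_*=\lfloor\sqrt\phi\rfloor+2$, the least integer above $1+\sqrt\phi$, and let
\begin{equation*}
    \theta(x)=x\Bigl(1+\frac{\phi}{x-1}\Bigr)=1+\phi+(x-1)+\frac{\phi}{x-1}
\end{equation*}
be the outlier map of the spiked population model \cite{BS}. It maps $[1+\sqrt\phi,\infty)$ increasingly onto $[\lambda_+,\infty)$ and, if $\phi<1$, it maps $(0,1-\sqrt\phi]$ increasingly onto $(0,\lambda_-]$.

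\begin{theorem}[Noncritical regimes]
\label{thm:upper}
Assume \eqref{eqn:basic}.
\begin{enumerate}[label=(\roman*)]
    \item If the tail is subcritical at order $k_*$, then $\lambda_1(\bfR_n)\pconv\lambda_+$.
    \item If it is supercritical at an order $k\geq k_*$ and subcritical at order $k+1$, then $\lambda_1(\bfR_n)\pconv\theta(k)$.
    \item If it is supercritical at every order $k\geq k_*$, then $\lambda_1(\bfR_n)\pconv\infty$.
\end{enumerate}
\end{theorem}

The critical laws require more notation. For $\bfa\in(0,\infty)^k$, put $\bfD_{\bfa}=\diag(1+a_1^2,\ldots,1+a_k^2)$ and
\begin{equation*}
    \bfM_k(\bfa)=\bfD_{\bfa}^{-1/2}(\bfI+\bfa\bfa^\top)\bfD_{\bfa}^{-1/2},
    \qquad
    \gamma_k(\bfa)=\lambda_1(\bfM_k(\bfa)).
\end{equation*}
This matrix is positive definite with unit diagonal, so $\gamma_k<k$. When \eqref{eqn:tail} holds with $\omega<\infty$, define measures on $(0,\infty)$ and $(0,\infty)^k$, and a threshold, by
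\begin{equation*}
    \varrho(\rmd t)=\omega\alpha_kt^{-\alpha_k-1}\,\rmd t,
    \qquad
    \Pi=\frac{\phi^k}{k!}\varrho^{\otimes k},
    \qquad
    \beta=(1+\sqrt\phi)\vee(k-1).
\end{equation*}
We write $\PRM(\Lambda)$ for a Poisson random measure with intensity $\Lambda$.

\begin{theorem}[Critical regime]
\label{thm:upper-critical}
Assume \eqref{eqn:basic}, and let the tail be critical at an order $k\geq k_*$. The measure
\begin{equation*}
    \Lambda^+(B)=\Pi\{\gamma_k>\beta,\ \theta(\gamma_k)\in B\}
\end{equation*}
is atomless, has finite positive mass, and is carried by $(\theta(\beta),\theta(k))$. The point process of eigenvalues of $\bfR_n$ in $(\theta(\beta),\infty)$ converges in law to $\PRM(\Lambda^+)$ for the vague topology. For each $\lambda>\theta(\beta)$, the number of eigenvalues above $\lambda$ converges in law to a Poisson variable with mean $\Lambda^+((\lambda,\infty))$. Finally, $\lambda_1(\bfR_n)$ converges in law, with limiting distribution function
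\begin{equation*}
    H^+(\lambda)=\ind\{\lambda\geq\theta(\beta)\}\exp\{-\Lambda^+((\lambda,\infty))\}.
\end{equation*}
The only jump of $H^+$ is at $\theta(\beta)$, and its size lies in $(0,1)$.
\end{theorem}

\subsection{Smallest nonzero eigenvalue}

\begin{theorem}[Tall regime]
\label{thm:tall}
If \eqref{eqn:basic} holds with $\phi>1$, then $\lambda_n(\bfR_n)\to\lambda_-$ almost surely.
\end{theorem}

For $\phi<1$ the relevant order is $k_*=2$, with $\alpha_2=3$ and $\beta=1+\sqrt\phi$. The smaller eigenvalue of $\bfM_2(\bfa)$ is $2-\gamma_2(\bfa)$.

\begin{theorem}[Noncritical wide regimes]
\label{thm:wide}
Assume \eqref{eqn:basic} with $\phi<1$. If $t^3\bar F(t)\to0$, then $\lambda_p(\bfR_n)\pconv\lambda_-$. If $t^3\bar F(t)\to\infty$, then $\lambda_p(\bfR_n)\pconv0$.
\end{theorem}

\begin{theorem}[Critical wide regime]
\label{thm:lower-critical}
Assume \eqref{eqn:basic} with $\phi<1$, and let the tail be critical at order $2$. The measure
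\begin{equation*}
    \Lambda^-(B)=\Pi\{2-\gamma_2<1-\sqrt\phi,\ \theta(2-\gamma_2)\in B\}
\end{equation*}
on $(0,\lambda_-)$ is atomless and has finite positive mass. The point process of eigenvalues of $\bfR_n$ in $(0,\lambda_-)$ converges in law to $\PRM(\Lambda^-)$ for the vague topology. For each $\lambda\in(0,\lambda_-)$, the number of eigenvalues in $[0,\lambda]$ converges in law to a Poisson variable with mean $\Lambda^-((0,\lambda])$. Finally, $\lambda_p(\bfR_n)$ converges in law to the distribution on $(0,\lambda_-]$ with distribution function
\begin{equation*}
    H^-(\lambda)=1-\exp\{-\Lambda^-((0,\lambda])\},\qquad 0<\lambda<\lambda_-.
\end{equation*}
The only jump of $H^-$ is at $\lambda_-$, and its size lies in $(0,1)$.
\end{theorem}

\subsection{Pearson correlation matrix}

\begin{theorem}
\label{thm:pearson}
Theorems \ref{thm:upper}--\ref{thm:lower-critical} also hold for $\bfR_n^\circ$, with $\lambda_{n-1}(\bfR_n^\circ)$ as the eigenvalue in Theorem \ref{thm:tall}.
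\end{theorem}

Every proof below covers both choices of $\bfP$, so Theorem \ref{thm:pearson} is proved along with the others.

\subsection{Proof strategy and organization}

As in \cite{LLLXZ}, we show that the outliers of $\bfR$ are the images under $\theta$ of eigenvalues of an \emph{effective Gram matrix} $\bfL$ built from the large entries. This reduction is the hard part of \cite{LLLXZ}. There, the large entries are made independent of the small ones by resampling and a random permutation. The resolvent of the typical rows is then controlled by the sparse local law, edge rigidity, a random submatrix theorem, decoupling, and matrix Bernstein inequalities. The Pearson case takes a second resolvent analysis.

Section \ref{sec:reduction} replaces all of this by three observations.
\begin{enumerate}[label=(\arabic*)]
    \item Once the entries above $\sqrt n/\log n$ are removed, the data matrix is close in operator norm to one with \emph{bounded} i.i.d.\ entries. Since the theorems claim no rates, it is enough to understand the bounded case.
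    \item For bounded entries, quadratic forms of the resolvent concentrate at speed $n$, while the unit vectors with $o(n)$ nonzero coordinates have a net of size $e^{o(n)}$. Hence one estimate holds for every possible position of the large entries, and their dependence on the other entries is irrelevant. Permutation symmetry and the MP law identify the mean.
    \item After linearization, the large entries and their effect on the row norms form a perturbation supported on $o(n)$ coordinates. A Schur complement on these coordinates produces $\bfL$.
\end{enumerate}
Sections \ref{sec:noncritical} and \ref{sec:critical} read off the limit theorems from $\bfL$. Its relevant eigenvalues are i.i.d.\ functions of the columns, so the Poisson limits follow from the law of rare events. Appendix \ref{sec:tall} gives a short independent proof of Theorem \ref{thm:tall}.

Several ideas are borrowed. The matrix $\bfL$, its analysis through stars in the graph of large entries, the secular equation for $\gamma_k$, and the use of rows dominated by one entry come from \cite{LLLXZ}. Lemmas \ref{lem:graph}, \ref{lem:secular}--\ref{lem:super}, and \ref{lem:mass} are streamlined versions of arguments given there. The convex extension of a resolvent quadratic form above the spectrum appears in Augeri \cite{Augeri}. Inertia counts for perturbations of rank $o(n)$ were developed by Huang \cite{Huang} and Shmalo \cite{Shmalo}. The latter also applies a net argument to a deterministic or independent subspace, starting from an anisotropic local law and a logarithmic Sobolev inequality. The union bound over supports is the usual proof of the restricted isometry property \cite{BDDW}, and the norm bound \ref{fact:BvH} below was applied to truncated entries by Rebrova and Vershynin \cite{RV}. The sources of the appendix are given there.

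\subsection{Notation and standard results}

An event holds \emph{\whp}\ if its probability tends to one. Constants $c,C>0$ do not depend on $n$. For a matrix $\bfB$, we write $\bfB_i$ for its $i$-th row (as a column vector), $s_j(\bfB)$ for its $j$-th largest singular value, and $\norm\bfB=s_1(\bfB)$. For a symmetric matrix $\bfM$, we write $\bfM_\caK$ for the principal submatrix on an index set $\caK$, and $\fkn(\bfM;t)$ for the number of eigenvalues above $t$. We abbreviate $\fkn(\bfM)=\fkn(\bfM;0)$. This count is monotone in $\bfM$ and invariant under congruence. In particular, it is the sum of the counts of an invertible principal block and of its Schur complement.

Besides textbook inequalities, we use the following four results.
\begin{enumerate}[label=(F\arabic*)]
    \item \label{fact:MP} \emph{The MP law} \cite{MP,BaiSil,Jiang}. Under \eqref{eqn:basic}, the empirical spectral distributions of $n^{-1}\bfX\bfP\bfX^\top$ and of $\bfR$ converge weakly almost surely to the MP law $F_\phi$. This law has a positive density on $(\lambda_-,\lambda_+)$, and its remaining mass $(1-1/\phi)_+$ sits at zero. In particular, almost surely,
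    \begin{equation}
        \liminf\lambda_1(\bfR)\geq\lambda_+,
        \qquad
        \limsup\lambda_{(p\wedge n)-1}(\bfR)\leq\lambda_-.
        \label{eqn:easy}
    \end{equation}
    \item \label{fact:BY} \emph{Edges for bounded entries} \cite{YBK,BY,XZ}. If \eqref{eqn:basic} holds and $\xi$ is bounded, then $n^{-1/2}\norm\bfX\to1+\sqrt\phi$ and $n^{-1/2}s_{p\wedge n}(\bfX)\to\abs{1-\sqrt\phi}$ almost surely. If $\phi<1$, then also $n^{-1/2}s_p(\bfX\bfP)\to1-\sqrt\phi$ almost surely.
    \item \label{fact:BvH} \emph{A norm bound} \cite[Corollary 3.12 and Remark 3.13]{BvH}. If a $p\times n$ matrix $\bfE$ has independent centered entries, bounded by $b$ and of variance at most $\sigma^2$, then, for a universal $C$ and all $t\geq0$,
    \begin{equation*}
        \bbp\{\norm\bfE>C\sigma\sqrt{p+n}+t\}\leq(p+n)\exp\{-t^2/(Cb^2)\}.
    \end{equation*}
    \item \label{fact:Tal} \emph{Convex concentration} \cite[Theorem 6.6]{Tal}. A convex $\ell$-Lipschitz function of independent variables with values in $[-b,b]$ differs from its median by more than $t$ with probability at most $4\exp\{-t^2/(16b^2\ell^2)\}$.
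\end{enumerate}

% *******************************************
\section{Spectral reduction to the effective Gram matrix}
\label{sec:reduction}
% *******************************************

The results of this section assume \eqref{eqn:basic} and, for some integer $k\geq2$,
\begin{equation}
    \bar F(t)\leq Ct^{-\alpha_k},\qquad t\geq1.
    \label{eqn:envelope}
\end{equation}
Let $u_n=\sqrt n/\log n$ and write $n^{-1/2}\bfX=\bfA+\bfS$, where $\bfA$ keeps the entries with $\abs{x_{i\mu}}\leq u_n$ and $\bfS$ keeps the others. The effective Gram matrix is the $p\times p$ matrix
\begin{equation}
    \bfL=\bfD^{-1/2}(\bfI+\bfS\bfS^\top)\bfD^{-1/2},
    \qquad
    \bfD=\diag(1+\norm{\bfS_i}^2)_{i\leq p}.
    \label{def:L}
\end{equation}
Equivalently, $\bfL$ is the Gram matrix of the normalized rows of $(\bfS,\bfI)$. It depends on neither $k$ nor $\bfP$. Call $x$ \emph{admissible} if $x>1+\sqrt\phi$ or $0<x<1-\sqrt\phi$. Our goal is the following comparison.

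\begin{proposition}[Spectral reduction]
\label{prop:reduction}
For every admissible $x$ and every $\eps>0$, \whp
\begin{equation}
    \fkn(\bfL;x+\eps)\leq\fkn(\bfR;\theta(x))\leq\fkn(\bfL;x-\eps).
    \label{eqn:sandwich}
\end{equation}
\end{proposition}

\subsection{Truncation and the large-entry graph}
\label{subsec:truncation}

Let $\caG$ be the bipartite graph on the $p$ rows and $n$ columns whose edges are the nonzero entries of $\bfS$.

\begin{lemma}[Large-entry graph]
\label{lem:graph}
Let $\Omega_n$ be the event that $\caG$ has at most $n/\log n$ edges and that each of its components has at most $k$ edges. Then $\bbp(\Omega_n)\to1$.
\end{lemma}

\begin{proof}
Edges appear independently with probability $q_n=\bar F(u_n)\leq Cn^{-1-1/k}\log^3n$. Their expected number is $pnq_n=o(n/\log n)$. A connected graph with $k+1$ edges has at most $k+2$ vertices, so the expected number of such subgraphs is $O(n^{k+2}q_n^{k+1})=O(n^{-1/k}\log^{3k+3}n)$. Apply Markov's inequality to both counts.
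\end{proof}

The matrix $\bfL$ is block diagonal, with one block for the rows of each component of $\caG$. It is positive definite with unit diagonal, and on $\Omega_n$ each block has at most $k$ rows. Hence
\begin{equation}
    \norm{\bfD^{-1/2}\bfS}^2\leq\norm\bfL\leq k\qquad\text{on }\Omega_n.
    \label{eqn:L-bound}
\end{equation}

We turn to $\bfA$. For $T>0$, define
\begin{equation}
    \bfW_T=n^{-1/2}\bigl(x_{i\mu}\ind\{\abs{x_{i\mu}}\leq T\}-\bbe[\xi\ind\{\abs\xi\leq T\}]\bigr)_{i,\mu},
    \qquad
    \eta_T^2=\bbe[\xi^2\ind\{\abs\xi>T\}].
    \label{def:WT}
\end{equation}
Then $\eta_T\to0$ as $T\to\infty$. The entries of $\bfX-\sqrt n\bfW_T$, and those of $\sqrt n(\bfW_{T'}-\bfW_T)$ for $T'>T$, are centered with variance at most $\eta_T^2$. The entries of $\sqrt n\bfW_T$ have standard deviation $\sigma_T\in[1-\eta_T,1]$. For a fixed $T$ with $\eta_T<1$, we call $\bfW=\bfW_T/\sigma_T$ a \emph{bounded proxy}. Both \ref{fact:MP} and \ref{fact:BY} apply to $\sqrt n\bfW$.

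\begin{lemma}[Bounded approximation]
\label{lem:proxy}
For every $\delta>0$ there is a bounded proxy $\bfW$ with $\norm{\bfA-\bfW}\leq\delta$ \whp
\end{lemma}

\begin{proof}
Write $\bfA-\bfW=\bbe\bfA+(\bfW_{u_n}-\bfW_T)+(\bfW_T-\bfW)$. Since $\bbe\xi=0$, integrating \eqref{eqn:envelope} gives
\begin{equation*}
    \norm{\bbe\bfA}=\sqrt p\,\abs[\big]{\bbe[\xi\ind\{\abs\xi>u_n\}]}\leq C\sqrt n\,u_n^{1-\alpha_k}\to0.
\end{equation*}
By \ref{fact:BvH} with $\sigma=\eta_T/\sqrt n$ and $b=2/\log n$, the second term has norm at most $C\eta_T+o_\bbp(1)$. The third has norm at most $\eta_T\norm\bfW\leq C\eta_T+o_\bbp(1)$ by \ref{fact:BY}. Here $C$ does not depend on $T$, so it suffices to take $T$ large.
\end{proof}

This approximation also controls the row normalizers.

\begin{lemma}
\label{lem:normalizers}
Let $\hat\bfR=\bfD^{-1/2}(\bfA\bfP+\bfS)(\bfA\bfP+\bfS)^\top\bfD^{-1/2}$. Then $\norm{\bfR-\hat\bfR}\pconv0$.
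\end{lemma}

\begin{proof}
We first claim that
\begin{equation*}
    \norm\bfA=O_\bbp(1),
    \qquad
    \max\nolimits_i\abs[\big]{\norm{\bfA_i}-1}\pconv0,
    \qquad
    \max\nolimits_i\abs{\angles{\bfA_i,\ebar}}\pconv0.
\end{equation*}
For a bounded proxy in place of $\bfA$, this follows from \ref{fact:BY} and Hoeffding's inequality. The three quantities are $1$-Lipschitz in operator norm, so Lemma \ref{lem:proxy} gives the claim.

Put $\bfZ=\bfD^{-1/2}(\bfA+\bfS)$, which has norm $O_\bbp(1)$ by \eqref{eqn:L-bound}. As $\bfA_i$ and $\bfS_i$ have disjoint supports, $\norm{\bfZ_i}^2=1+(\norm{\bfA_i}^2-1)/D_{ii}$. By Cauchy--Schwarz, $\angles{\bfS_i,\ebar}^2\leq\norm{\bfS_i}^2\deg(i)/n$, where $\deg(i)$ is the degree in $\caG$. Thus $\norm{\bfD^{-1/2}\bfS\ebar}^2\leq1/\log n$ on $\Omega_n$. It follows that
\begin{equation*}
    \max\nolimits_i\abs[\big]{\norm{\bfP\bfZ_i}-1}\pconv0,
    \qquad
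    \norm{\bfZ\bfP-\bfD^{-1/2}(\bfA\bfP+\bfS)}\pconv0.
\end{equation*}
Since $\bfY$ is obtained by normalizing the rows of $\bfZ\bfP$, the first limit gives $\norm{\bfY-\bfZ\bfP}\pconv0$. The second then proves the lemma.
\end{proof}

\subsection{The resolvent on sparse vectors}
\label{subsec:resolvent}

Fix an admissible $x$, and put $z=\theta(x)$ and $w=\sqrt z$. For a $p\times n$ matrix $\bfB$ and for $y>0$, define
\begin{equation*}
    \bfH(\bfB)=\begin{pmatrix}0&\bfB\\ \bfB^\top&0\end{pmatrix},
    \qquad
    \bfQ_y=\begin{pmatrix}(w/y-w)\bfI_p&0\\0&-(y/w)\bfI_n\end{pmatrix}.
\end{equation*}
The matrix $\bfQ_x$ encodes the MP law. To see this, let $\tilde\fkm$ and $\fkm$ be the Stieltjes transforms of $F_\phi$ and of its companion $\phi F_\phi+(1-\phi)\delta_0$. They satisfy the MP equations
\begin{equation*}
    z=-\frac1\fkm+\frac{\phi}{1+\fkm}=\theta(-1/\fkm),
    \qquad
    \tilde\fkm=-\frac1{z(1+\fkm)}.
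\end{equation*}
Since $\fkm'>0$, differentiating the first equation shows that $-1/\fkm$ lies in the set $\{\theta'>0\}=\{y:\abs{y-1}>\sqrt\phi\}$, on which $\theta$ is injective. Hence $\fkm(z)=-1/x$, and
\begin{equation}
    \bfQ_x^{-1}=\diag\bigl(w\tilde\fkm(z)\bfI_p,\ w\fkm(z)\bfI_n\bigr).
    \label{eqn:Q-MP}
\end{equation}
For a symmetric matrix $\bfM$, introduce the seminorm
\begin{equation*}
    \norm\bfM_{(d)}=\max\nolimits_{\abs\caK\leq d}\norm{\bfM_\caK}\leq\norm\bfM.
\end{equation*}

\begin{proposition}
\label{prop:sparse}
Let $\bfH_w=\bfH(\bfA\bfP)-w\bfI$, and let $d=d_n=o(n)$ be positive integers. Then \whp\ $\bfH_w$ is invertible and $\fkn(\bfH_w)=p\ind\{x<1\}$. Moreover,
\begin{equation*}
    \norm{\bfH_w^{-1}-\bfQ_x^{-1}}_{(d)}\pconv0.
\end{equation*}
\end{proposition}

\begin{proof}
We first work with $\bfH=\bfH(\bfW\bfP)$ for a bounded proxy $\bfW$. Its eigenvalues are the numbers $\pm s_j(\bfW\bfP)$, together with zeros. Put $\kappa=2+\sqrt\phi$. By \ref{fact:BY}, there is $\tau>0$, depending only on $x$ and $\phi$, such that \whp
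\begin{equation}
    \norm\bfH\leq\kappa,
    \qquad
    \operatorname{dist}(w,\operatorname{spec}\bfH)\geq\tau,
    \qquad
    \fkn(\bfH;w)=p\ind\{x<1\}.
    \label{eqn:gap}
\end{equation}
Choose a bounded continuous function $f$ with $f(\lambda)=1/(\lambda-w)$ for $\abs{\lambda-w}\geq\tau$. Then $f(\bfH)=(\bfH-w\bfI)^{-1}$ on the event \eqref{eqn:gap}.

\shortpara{Concentration}
Let $\bfH'$ be an independent copy of $\bfH$. We claim that
\begin{equation}
    \norm{g(\bfH)-g(\bfH')}_{(d)}\pconv0
    \qquad\text{for every }g\in C[-\kappa,\kappa].
    \label{eqn:two-copies}
\end{equation}
Here we may restrict to the event $\norm\bfH,\norm{\bfH'}\leq\kappa$. Consider first $g_t(\lambda)=1/(t-\lambda)$ with $t\geq\kappa+1$. For a unit vector $\bfu$, set
\begin{equation*}
    \Phi_\bfu(\bfH)=\max_{\norm\bfv\leq1}\bigl\{2\angles{\bfu,\bfv}-\angles{\bfv,(t\bfI-\bfH)\bfv}\bigr\}.
\end{equation*}
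If $\norm\bfH\leq\kappa$, the unconstrained maximizer $(t\bfI-\bfH)^{-1}\bfu$ lies in the unit ball, so $\Phi_\bfu(\bfH)=\angles{\bfu,g_t(\bfH)\bfu}$. As a function of the entries of $\sqrt n\bfW$, the quantity $\Phi_\bfu$ is a maximum of $n^{-1/2}$-Lipschitz affine functions. Hence \ref{fact:Tal} gives, for each $\eps>0$ and uniformly in $\bfu$,
\begin{equation*}
    \bbp\{\abs{\Phi_\bfu(\bfH)-\Phi_\bfu(\bfH')}>\eps\}\leq8e^{-cn}.
\end{equation*}
For each set $\caK$ of $d$ coordinates, take a $1/4$-net of the unit sphere of $\bbr^\caK$ with at most $9^d$ points. The union of these nets has at most $\binom{p+n}{d}9^d=e^{o(n)}$ points, and $\norm\bfM_{(d)}$ is at most twice the maximum of $\abs{\angles{\bfu,\bfM\bfu}}$ over them. A union bound proves \eqref{eqn:two-copies} for $g_t$.

The functions satisfying \eqref{eqn:two-copies} form a closed subspace of $C[-\kappa,\kappa]$. The functions $g_t$ span a dense subspace, because a signed measure annihilating all of them has zero moments, as one sees by expanding in powers of $1/t$. This proves the claim. Since $f$ is bounded, Jensen's inequality and bounded convergence now give
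\begin{equation}
    \bbe\norm{f(\bfH)-\bbe f(\bfH)}_{(d)}\leq\bbe\norm{f(\bfH)-f(\bfH')}_{(d)}\to0.
    \label{eqn:concentration}
\end{equation}

\shortpara{The mean}
The law of $\bfW\bfP$ is invariant under permutations of the rows and of the columns. Therefore
\begin{equation*}
    \bbe f(\bfH)=\diag(a_n\bfI_p,b_n\bfI_n)+\bfO,
\end{equation*}
where $\bfO$ has zero diagonal and its other entries are constant within each of the four blocks. Testing the bound $\norm\bfO\leq2\sup\abs f$ on the indicator vectors of the two index classes shows that these constants are $O(1/n)$. Hence $\norm\bfO_{(d)}=O(d/n)\to0$.

The numbers $a_n$ and $b_n$ are the expected normalized traces of the diagonal blocks of $f(\bfH)$. On \eqref{eqn:gap}, these blocks are
\begin{equation*}
    w(\bfW\bfP\bfW^\top-z\bfI)^{-1}
    \qquad\text{and}\qquad
    w(\bfP\bfW^\top\bfW\bfP-z\bfI)^{-1},
\end{equation*}
and $z$ stays a fixed distance from the spectra. Thus \ref{fact:MP} and bounded convergence give $a_n\to w\tilde\fkm(z)$ and $b_n\to w\fkm(z)$. Together with \eqref{eqn:Q-MP} and \eqref{eqn:concentration}, this yields $\norm{(\bfH-w\bfI)^{-1}-\bfQ_x^{-1}}_{(d)}\pconv0$.

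\shortpara{Comparison}
Given $\delta<\tau/2$, take $\bfW$ from Lemma \ref{lem:proxy}, so that $\norm{\bfH(\bfA\bfP)-\bfH}\leq\delta$ \whp\ Weyl's inequality and \eqref{eqn:gap} give the invertibility of $\bfH_w$ and the value of $\fkn(\bfH_w)$. The resolvent identity gives $\norm{\bfH_w^{-1}-(\bfH-w\bfI)^{-1}}\leq2\delta/\tau^2$. Since $\tau$ does not depend on the proxy, we conclude by letting $\delta\downarrow0$.
\end{proof}

\subsection{Restoring the large entries}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We may take $\eps$ so small that all points of $[x-\eps,x+\eps]$ are admissible. By Lemma \ref{lem:normalizers} and the strict monotonicity of $\theta$, \whp\ $\fkn(\bfR;\theta(x))$ lies between the two counts $\fkn(\hat\bfR;\theta(x\pm\eps/2))$. As $x$ and $\eps$ are arbitrary, it suffices to prove \eqref{eqn:sandwich} for $\hat\bfR$. Put
\begin{equation*}
    \bfV=\begin{pmatrix}-w(\bfD-\bfI)&\bfS\\ \bfS^\top&0\end{pmatrix},
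    \qquad\text{so that}\qquad
    \bfH_w+\bfV=\begin{pmatrix}-w\bfD&\bfA\bfP+\bfS\\(\bfA\bfP+\bfS)^\top&-w\bfI\end{pmatrix}.
\end{equation*}
The Schur complement of the block $-w\bfI$ is $w^{-1}\bfD^{1/2}(\hat\bfR-z\bfI)\bfD^{1/2}$. Hence $\fkn(\hat\bfR;z)=\fkn(\bfH_w+\bfV)$.

Let $\caK$ be the set of nonisolated vertices of $\caG$, and let $\caB$ be the set of rows in $\caK$. The matrix $\bfV$ vanishes outside $\caK\times\caK$, and $\abs\caK\leq2n/\log n$ on $\Omega_n$. Although $\caK$ depends on $\bfA$, Proposition \ref{prop:sparse} applies to it. Thus $\bfG=(\bfH_w^{-1})_\caK$ is invertible \whp, and $\norm{\bfG^{-1}-(\bfQ_x)_\caK}\pconv0$. Both diagonal values of $\bfQ_y$ are strictly decreasing in $y$, so \whp
\begin{equation}
    (\bfQ_{x+\eps})_\caK\leq\bfG^{-1}\leq(\bfQ_{x-\eps})_\caK,
    \qquad
    \fkn(\bfG^{-1})=\abs\caB\ind\{x<1\}.
    \label{eqn:order}
\end{equation}
(If $\caK$ is empty, all counts on $\caK$ are read as zero.)

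The rest is linear algebra. The matrices $\bfH_w$ and $\bfH_w+\bfV$ have the same principal block on $\caK^c$. By Jacobi's identity, its determinant is $\det\bfH_w\cdot\det\bfG\neq0$. Its Schur complements in the two matrices are $\bfG^{-1}$ and $\bfG^{-1}+\bfV_\caK$. Therefore
\begin{equation}
    \fkn(\hat\bfR;z)
    =\fkn(\bfH_w)-\fkn(\bfG^{-1})+\fkn(\bfG^{-1}+\bfV_\caK)
    =(p-\abs\caB)\ind\{x<1\}+\fkn(\bfG^{-1}+\bfV_\caK).
    \label{eqn:count-R}
\end{equation}
On the other hand, the Schur complement of the block $-(y/w)\bfI$ in $(\bfQ_y+\bfV)_\caK$ is
\begin{equation*}
    \frac wy\,(\bfI+\bfS\bfS^\top-y\bfD)_\caB,
\end{equation*}
which is congruent to $\bfL_\caB-y\bfI$. Since $\bfL$ is the direct sum of $\bfL_\caB$ and an identity matrix, we obtain
\begin{equation}
    \fkn(\bfL;y)=(p-\abs\caB)\ind\{x<1\}+\fkn\bigl((\bfQ_y)_\caK+\bfV_\caK\bigr),
    \qquad y=x\pm\eps.
    \label{eqn:count-L}
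\end{equation}
Comparing \eqref{eqn:count-R} and \eqref{eqn:count-L} by means of \eqref{eqn:order} completes the proof.
\end{proof}

% *******************************************
\section{Noncritical asymptotics}
\label{sec:noncritical}
% *******************************************

\subsection{Component blocks}

We begin with an explicit description of the level sets of $\gamma_k$.

\begin{lemma}
\label{lem:secular}
For $y>1$ and $\bfa\in(0,\infty)^k$, the number $\gamma_k(\bfa)-y$ has the same sign (positive, zero, or negative) as
\begin{equation}
    k-y-\sum_{r=1}^k\frac{y-1}{y-1+ya_r^2}.
    \label{eqn:secular}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\bfM_k(\bfa)-y\bfI$ is congruent to $\bfa\bfa^\top-\diag(y-1+ya_r^2)$, and hence to $\bfb\bfb^\top-\bfI$ with $b_r=a_r/\sqrt{y-1+ya_r^2}$. The largest eigenvalue of the last matrix is $\norm\bfb^2-1$, which is \eqref{eqn:secular} divided by $y$.
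\end{proof}

We now attach a mark $g_\mu$ to each column. If column $\mu$ of $\bfS$ has exactly $k$ nonzero entries, let $\bfa$ list their absolute values and put $g_\mu=\gamma_k(\bfa)$. Otherwise put $g_\mu=0$. The marks $g_1,\ldots,g_n$ are i.i.d. Let
\begin{equation*}
    N_n(y)=\abs{\{\mu\leq n:g_\mu>y\}}.
\end{equation*}

\begin{lemma}
\label{lem:marks}
Assume \eqref{eqn:basic}, and let \eqref{eqn:tail} hold at an order $k\geq2$ with $\omega\in[0,\infty)$. Fix $y>k-1$. Then $\fkn(\bfL;y)=N_n(y)$ on $\Omega_n$. Moreover,
\begin{equation}
    \Pi\{\gamma_k=y\}=0,
    \qquad
    n\,\bbp\{g_1>y\}\to\Pi\{\gamma_k>y\}<\infty.
    \label{eqn:intensity}
\end{equation}
In particular, if $\omega=0$, then $\lambda_1(\bfL)\leq k-1+o_\bbp(1)$.
\end{lemma}

\begin{proof}
Work on $\Omega_n$. A block of $\bfL$ with $r\leq k$ rows is positive definite with trace $r$. It therefore has no eigenvalue above $k-1$ if $r<k$, and at most one if $r=k$. A component of $\caG$ has at most $k+1$ vertices, so a component with $k$ rows is a star centered at a column. Conversely, every column $\mu$ of degree $k$ is the center of such a component. By \eqref{def:L}, its block is $\bfM_k(\bfa)$ up to conjugation by a diagonal sign matrix, and so has largest eigenvalue $g_\mu$. This proves the first assertion.

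The expression \eqref{eqn:secular} is strictly increasing in $a_1$, so $\Pi\{\gamma_k=y\}=0$ by Fubini's theorem. If $\gamma_k(\bfa)\geq y$, every summand in \eqref{eqn:secular} is at most $k-y<1$. Hence $\{\gamma_k\geq y\}\subset(c,\infty)^k$ for some $c>0$. Let $\varrho_n$ be $n^{1+1/k}$ times the law of $\abs\xi/\sqrt n$. As soon as $1/\log n<c$,
\begin{equation*}
    n\,\bbp\{g_1>y\}=n^{-k}\binom pk(1-q_n)^{p-k}\,\varrho_n^{\otimes k}\{\gamma_k>y\}.
\end{equation*}
The prefactor tends to $\phi^k/k!$, because $pq_n\to0$. By \eqref{eqn:tail}, $\varrho_n((t,\infty))\to\omega t^{-\alpha_k}=\varrho((t,\infty))$ for all $t>0$. Thus $\varrho_n\to\varrho$ weakly as finite measures on $(c,\infty)$, and the portmanteau theorem gives \eqref{eqn:intensity}. If $\omega=0$, then $\bbe N_n(y)\to0$, which proves the last assertion.
\end{proof}

For $k=2$, the blocks of $\bfL$ on $\Omega_n$ have size at most two and unit diagonal. Consequently,
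\begin{equation}
    \text{if $k=2$, the spectrum of $\bfL$ is symmetric about $1$ on $\Omega_n$, with multiplicities.}
    \label{eqn:reflection}
\end{equation}

\subsection{The supercritical regime}

The next lemma does not require \eqref{eqn:envelope}.

\begin{lemma}
\label{lem:super}
Assume \eqref{eqn:basic}, and let the tail be supercritical at an order $k\geq2$. Then
\begin{equation*}
    \lambda_1(\bfL)\geq k-o_\bbp(1),
    \qquad
    \lambda_1(\bfR)\geq k-o_\bbp(1),
    \qquad
    \lambda_p(\bfR)\pconv0.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a large constant $K$, and call a column of $\bfX$ \emph{heavy} if at least $k$ of its entries exceed $K\sqrt n$ in absolute value. With $r_n=\bar F(K\sqrt n)$, the probability $\pi_n$ that a given column is heavy satisfies
\begin{equation*}
    \binom pkr_n^k(1-r_n)^p\leq\pi_n\leq pr_n.
\end{equation*}
Finite variance gives $pr_n\to0$, and supercriticality gives $n^{1+1/k}r_n\to\infty$. Hence $\pi_n\to0$ and $n\pi_n\to\infty$. As the columns are independent, a heavy column exists \whp

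Condition on the index $\mu$ of the first heavy column and on its entries, and choose a set $\caI$ of $k$ rows with $\abs{x_{i\mu}}>K\sqrt n$. Later columns keep their law, and each earlier column is conditioned on an event of probability $1-\pi_n\geq1/2$. Every entry outside column $\mu$ thus has conditional second moment at most $2$. By Markov's inequality, with conditional probability at least $1-2k/K$,
\begin{equation*}
    \sum\nolimits_{i\in\caI}\sum\nolimits_{\nu\neq\mu}x_{i\nu}^2\leq Kn.
\end{equation*}
On this event, $\bfX_i/x_{i\mu}$ is within $K^{-1/2}$ of the $\mu$-th coordinate vector for each $i\in\caI$. For large $n$, the same holds with $2K^{-1/2}$ for $\bfP\bfX_i/x_{i\mu}$, and for the $i$-th row of $(\bfS,\bfI)$ divided by $S_{i\mu}$. Normalizing a vector at most doubles its distance to a given unit vector. Therefore both $\bfR_\caI$ and $\bfL_\caI$ are within $CkK^{-1/2}$ in norm of $\bfv\bfv^\top$, where $\bfv=(\operatorname{sgn}x_{i\mu})_{i\in\caI}$ and $C$ is universal. The extreme eigenvalues of $\bfv\bfv^\top$ are $k$ and $0$. The lemma follows from Cauchy interlacing on letting $K\to\infty$.
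\end{proof}

\subsection{The noncritical limits}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(i) Lemma \ref{lem:marks} at order $k_*$ gives $\lambda_1(\bfL)\leq k_*-1+o_\bbp(1)$, and $k_*-1\leq1+\sqrt\phi$. By Proposition \ref{prop:reduction}, $\lambda_1(\bfR)\leq\theta(x)$ \whp\ for every $x>1+\sqrt\phi$. Let $x\downarrow1+\sqrt\phi$ and use \eqref{eqn:easy}.

(ii) Lemma \ref{lem:marks} at order $k+1$ and Lemma \ref{lem:super} at order $k$ give $\lambda_1(\bfL)\pconv k>1+\sqrt\phi$. Since \eqref{eqn:envelope} holds at order $k+1$, we can apply Proposition \ref{prop:reduction} with $x=k\pm2\eps$ and let $\eps\downarrow0$.

(iii) Apply Lemma \ref{lem:super} with $k$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
If $t^3\bar F(t)\to0$, then Lemma \ref{lem:marks} and \eqref{eqn:reflection} give $\lambda_p(\bfL)\pconv1$. By Proposition \ref{prop:reduction}, $\fkn(\bfR;\theta(x))=p$ \whp\ for every $x\in(0,1-\sqrt\phi)$. Let $x\uparrow1-\sqrt\phi$ and use \eqref{eqn:easy}. The second assertion is contained in Lemma \ref{lem:super} with $k=2$.
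\end{proof}

% *******************************************
\section{Critical laws}
\label{sec:critical}
% *******************************************

In this section the tail is critical at an order $k\geq k_*$, so that $\beta<k$. Let $\Gamma$ be the image of $\Pi$ under $\gamma_k$, restricted to $(\beta,\infty)$. Then $\Lambda^+$ is the image of $\Gamma$ under $\theta$. For $k=2$, the measure $\Lambda^-$ is its image under $y\mapsto\theta(2-y)$.

\subsection{The limiting intensity}

\begin{lemma}
\label{lem:mass}
The measure $\Gamma$ is atomless, is carried by $(\beta,k)$, and has finite positive mass.
\end{lemma}

\begin{proof}
The first two properties follow from \eqref{eqn:intensity} and $\gamma_k<k$. By Lemma \ref{lem:secular}, $\gamma_k(\bfa)>\beta$ when all $a_r$ are large, so the mass is positive. If $k=2$, then $\beta>k-1$ and the mass is finite by \eqref{eqn:intensity}. If $k\geq3$, apply Lemma \ref{lem:secular} with $y=k-1$, for which $y/(y-1)\leq2$. It gives
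\begin{equation*}
    \gamma_k(\bfa)>k-1
    \quad\Longrightarrow\quad
    \sum_{r=1}^k\frac1{1+2a_r^2}<1
    \quad\Longrightarrow\quad
    a_ra_s>\frac12\ \text{ for all }r\neq s.
\end{equation*}
So either all coordinates are at least $1$, or one of them equals some $t<1$ and all the others exceed $1/(2t)$. The mass is therefore at most $C+C\int_0^1t^{\alpha_k(k-1)}t^{-\alpha_k-1}\,\rmd t<\infty$.
\end{proof}

This lemma gives all the stated properties of $\Lambda^\pm$ and of the jumps of $H^\pm$. It remains to prove the convergence statements.

\subsection{Critical spectral counts}

Let $\caP\sim\PRM(\Gamma)$. The numbers of marks $g_\mu$ in disjoint intervals are multinomial. Hence \eqref{eqn:intensity} and the law of rare events give, for any $y_1,\ldots,y_\ell>\beta$,
\begin{equation}
    \bigl(N_n(y_j)\bigr)_{j\leq\ell}\Rightarrow\bigl(\caP((y_j,\infty))\bigr)_{j\leq\ell}.
    \label{eqn:poisson}
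\end{equation}
Since $\Gamma$ is atomless, we also have, for every $y>\beta$,
\begin{equation}
    \lim_{\eps\downarrow0}\limsup_{n\to\infty}\bbp\{N_n(y-\eps)\neq N_n(y+\eps)\}=0.
    \label{eqn:stable}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper-critical}]
Fix $y>\beta$. For small $\eps$, Proposition \ref{prop:reduction} and Lemma \ref{lem:marks} place $\fkn(\bfR;\theta(y))$ between $N_n(y+\eps)$ and $N_n(y-\eps)$ \whp\ By \eqref{eqn:stable},
\begin{equation*}
    \fkn(\bfR;\theta(y))=N_n(y)\qquad\text{\whp}
\end{equation*}
In view of \eqref{eqn:poisson}, the numbers of eigenvalues above finitely many levels in $(\theta(\beta),\infty)$ converge jointly to the corresponding counts of $\PRM(\Lambda^+)$. Taking differences, and approximating compactly supported continuous functions uniformly by step functions, we obtain the convergence of the point process. We also obtain $\bbp\{\lambda_1(\bfR)\leq\lambda\}\to H^+(\lambda)$ for $\lambda>\theta(\beta)$.

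It remains to show that $\lambda_1(\bfR)\geq\theta(\beta)-o_\bbp(1)$. If $\beta=1+\sqrt\phi$, this is \eqref{eqn:easy}. Otherwise $\beta=k-1>1+\sqrt\phi$, and the tail is supercritical at order $k-1\geq2$. Lemma \ref{lem:super} then gives $\lambda_1(\bfL)\geq\beta-o_\bbp(1)$, and Proposition \ref{prop:reduction} transfers this bound to $\bfR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower-critical}]
Each $\lambda\in(0,\lambda_-)$ equals $\theta(2-y)$ for a unique $y\in(\beta,2)$. The number of eigenvalues of $\bfR$ in $[0,\lambda]$ is $p-\fkn(\bfR;\theta(2-y))$. By Proposition \ref{prop:reduction}, \eqref{eqn:reflection}, and Lemma \ref{lem:marks}, this number lies between $N_n(y+2\eps)$ and $N_n(y-2\eps)$ \whp\ for small $\eps$. By \eqref{eqn:stable}, it equals $N_n(y)$ \whp

As before, \eqref{eqn:poisson} gives the convergence of the counts and of the point process, and $\bbp\{\lambda_p(\bfR)\leq\lambda\}\to H^-(\lambda)$ for $0<\lambda<\lambda_-$. Since $H^-(0+)=0$ and $0\leq\lambda_p(\bfR)\leq\lambda_-+o_\bbp(1)$ by \eqref{eqn:easy}, the convergence in law of $\lambda_p(\bfR)$ follows.
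\end{proof}

\appendix
% *******************************************
\section{The tall regime}
\label{sec:tall}
% *******************************************

Here we assume only \eqref{eqn:basic}, with $\phi>1$, and we take $n$ so large that $p\geq n$. We keep the notation \eqref{def:WT}. Like \cite{LLLXZ}, we follow Tikhomirov's idea \cite{Tik} of discarding a few rows that depend on the test vector. Lemma \ref{lem:delete} and its proof are essentially \cite[Proposition 14]{Tik}. The other estimate that \cite{LLLXZ} takes from that paper, \cite[Proposition 13]{Tik}, becomes unnecessary once we truncate at a second level $T'$. The part beyond $T'$ is then handled by symmetrization and contraction, as in the small-ball method of Koltchinskii and Mendelson \cite{KM}.

\subsection{Discarding rows}

Write $\bfB^{(\caI)}$ for the matrix $\bfB$ with the rows in $\caI$ replaced by zero. Recall that $s_n(\bfB)=\min_{\norm\bfv=1}\norm{\bfB\bfv}$.

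\begin{lemma}
\label{lem:delete}
For all $T,\delta>0$ there is $\eps>0$ such that, almost surely for large $n$,
\begin{equation*}
    s_n(\bfW_T^{(\caI)})\geq s_n(\bfW_T)-\delta
    \qquad\text{whenever }\abs\caI\leq2\eps p.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\caI$, and choose a unit vector $\bfv$ attaining $s_n(\bfW_T^{(\caI)})$ as a measurable function of the rows outside $\caI$. If the inequality fails for $\caI$, then the restriction of $\bfW_T\bfv$ to $\caI$ has norm above $\delta$. In that case $\angles{\bfu,\bfW_T\bfv}>\delta/2$ for some $\bfu$ in a fixed $1/2$-net of the unit sphere of $\bbr^\caI$ with at most $5^{\abs\caI}$ points. The rows in $\caI$ are independent of $\bfv$. By Hoeffding's inequality, each such event has probability at most $\exp\{-\delta^2n/(8T^2)\}$. There are at most $(5e/(2\eps))^{2\eps p}$ pairs $(\caI,\bfu)$. For small $\eps$ the union bound is summable in $n$, and the Borel--Cantelli lemma applies.
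\end{proof}

\begin{lemma}
\label{lem:far}
Let $\delta,\eps>0$, let $T'$ satisfy $\eta_{T'}\leq\eps\delta/4$, and put $\bfE=\bfX-\sqrt n\bfW_{T'}$. Almost surely for large $n$, every unit vector $\bfv$ satisfies $\abs{\angles{\bfE_i,\bfv}}\leq\delta$ for all but at most $\eps p$ rows $i$.
\end{lemma}

\begin{proof}
Let $\psi(t)=\abs t\wedge\delta$ and $\Psi=\sup_{\norm\bfv=1}\sum_i\psi(\angles{\bfE_i,\bfv})$. It suffices to show that $\Psi\leq\eps\delta p$ eventually. The function $\psi$ is $1$-Lipschitz with $\psi(0)=0$. With independent uniform signs $\varsigma_i$, symmetrization and contraction \cite[Lemma 11.4 and Theorem 11.6]{BLM} give
\begin{equation*}
    \bbe\sup_{\norm\bfv=1}\sum\nolimits_i\bigl[\psi(\angles{\bfE_i,\bfv})-\bbe\psi(\angles{\bfE_i,\bfv})\bigr]
    \leq2\,\bbe\norm[\Big]{\sum\nolimits_i\varsigma_i\bfE_i}
    \leq2\eta_{T'}\sqrt{pn}.
\end{equation*}
Also $\bbe\psi(\angles{\bfE_i,\bfv})\leq\eta_{T'}$ for every unit vector $\bfv$, so $\bbe\Psi\leq3\eps\delta p/4$. Changing one row changes $\Psi$ by at most $\delta$. The bounded differences inequality \cite[Theorem 6.2]{BLM} yields $\bbp\{\Psi>\eps\delta p\}\leq\exp(-\eps^2p/8)$, which is summable.
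\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:tall}]
By \eqref{eqn:easy}, only the lower bounds remain. First let $\bfP=\bfI$. Fix $\delta\in(0,1)$. Choose $T$ with $\eta_T\leq\delta$, then $\eps$ as in Lemma \ref{lem:delete}, and finally $T'>T$ as in Lemma \ref{lem:far}.

The events $\{\norm{\bfX_i}>(1+\delta)\sqrt n\}$ are independent, and their common probability tends to zero by the law of large numbers. By Hoeffding's inequality and Borel--Cantelli, almost surely for large $n$ at most $\eps p$ of them occur. Given a unit vector $\bfv$, let $\caI$ consist of these rows and of the exceptional rows in Lemma \ref{lem:far}, so that $\abs\caI\leq2\eps p$. The decomposition $n^{-1/2}\bfX=\bfW_T+(\bfW_{T'}-\bfW_T)+n^{-1/2}\bfE$ and Lemma \ref{lem:delete} give
\begin{equation*}
    (1+\delta)\norm{\bfY\bfv}
    \geq n^{-1/2}\norm{\bfX^{(\caI)}\bfv}
    \geq s_n(\bfW_T)-\delta-\norm{\bfW_{T'}-\bfW_T}-\delta\sqrt{p/n}.
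\end{equation*}
The right side does not depend on $\bfv$. Applying \ref{fact:BY} to its two matrices, we get
\begin{equation*}
    (1+\delta)\liminf s_n(\bfY)\geq(1-\delta)(\sqrt\phi-1)-2\delta(1+\sqrt\phi)
    \qquad\text{a.s.}
\end{equation*}
Letting $\delta\downarrow0$ along a sequence proves that $\liminf\lambda_n(\bfR_n)\geq\lambda_-$ almost surely.

For the centering projection $\bfP$ and $\bfv\perp\ebar$, we have $\angles{\bfP\bfX_i,\bfv}=\angles{\bfX_i,\bfv}$ and $\norm{\bfP\bfX_i}\leq\norm{\bfX_i}$. Thus centering can only increase $\norm{\bfY\bfv}$ on this subspace of dimension $n-1$. The Courant--Fischer theorem gives $\lambda_{n-1}(\bfR_n^\circ)\geq\lambda_n(\bfR_n)$, which settles the Pearson case.
\end{proof}

\end{document}
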